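\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Between Poincar\'e and log-Sobolev.]{Between Poincar\'e and logarithmic Sobolev inequalities: the $\psi_\alpha$ KLS theorem for log-concave measures.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le\alpha<2$. We show that if the one dimensional marginals of a log-concave measure have tails of order $e^{-r^\alpha}$, then so do all Lipschitz functions, with constants independent of the dimension. No symmetry is assumed. Linear functions therefore determine the best constants in the corresponding isoperimetric and Lata{\l}a--Oleszkiewicz inequalities, up to factors depending only on $\alpha$. This covers the whole range between the Kannan--Lov\'asz--Simonovits theorem ($\alpha=1$) and its log-Sobolev analogue ($\alpha=2$).
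\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a centered random vector in $\R^n$ whose law $\mu_0$ has a log-concave density. The tails of its one dimensional marginals are described by the weak moments
$$\sigma_q=\sup_{|e|=1}\|e\cdot X\|_q,\qquad q\ge2 .$$
One would like to compute the constants in functional inequalities for $\mu_0$ from one dimensional data of this kind. For radial measures, such reductions were obtained by Bobkov \cite{Bob}, Huet \cite{Huet}, Cattiaux, Guillin and Wu \cite{CGW}, and Bizeul \cite{Biz}.

Without symmetry, two cases have recently been treated. The conjecture of Kannan, Lov\'asz and Simonovits \cite{KLS} on the Poincar\'e constant,
\begin{equation}\label{KLS}
C_P(X)\le C_0\,\sigma_2^2\qquad(C_0\text{ universal}),
\end{equation}
was proved by Song and Zhang \cite{SZ}, Bizeul, Klartag and Lehec \cite{BKL}, and Balasubramanian and Kasiviswanathan \cite{BK}. For the log-Sobolev constant, Bizeul \cite{Biz} conjectured that $C_{LS}(X)\le C_0\sup_q\sigma_q^2/q$. Dimension dependent bounds are given in \cite{Biz,LZ}, and a proof of the conjecture was announced by OpenAI \cite{OAI}. In terms of concentration, these results say that a tail bound $2e^{-r^\alpha}$ passes from linear to Lipschitz functions when $\alpha=1$ and when $\alpha=2$.
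\medskip

We prove this for every intermediate exponent. Write $\nu(f)=\int f\,d\nu$, and let $I_{\mu_0}(v)$ be the least boundary measure of a set of measure $v$.

\begin{theorem}\label{thmequiv}
Let $1\le\alpha<2$. The best constants $M$ in the following statements are comparable, up to factors depending only on $\alpha$.
\begin{enumerate}
\item $\sigma_q\le Mq^{1/\alpha}$ for all $q\ge2$.
\item $\mu_0(|F-\mu_0(F)|\ge r)\le2e^{-(r/M)^\alpha}$ for all $1$-Lipschitz $F$ and all $r>0$.
\item $I_{\mu_0}(v)\ge M^{-1}\,v\ln^{1-1/\alpha}(1/v)$ for $0<v\le1/2$.
\item For all smooth $f$ and all $1\le\theta<2$,
$$\mu_0(f^2)-\mu_0(|f|^\theta)^{2/\theta}\le M^2(2-\theta)^{2-2/\alpha}\,\mu_0(|\nabla f|^2).$$
\end{enumerate}
\end{theorem}

Statement (4) is the inequality of Lata{\l}a and Oleszkiewicz \cite{LO}. The new implication is $(1)\Rightarrow(2)$. It follows from an estimate that holds for every log-concave vector.

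\begin{theorem}\label{thmmain}
Let $1\le\alpha<2$. There is a constant $C_\alpha$ such that for every centered log-concave $X$, every $1$-Lipschitz $F$ and every $p\ge2$,
$$\|F(X)-\E F(X)\|_p\le C_\alpha\max_{2\le q\le p}\Big(\frac pq\Big)^{1/\alpha}\sigma_q .$$
\end{theorem}

Linear functions show that no bound smaller than $\sigma_p$ is possible. The concentration conjecture of Lata{\l}a and Wojtaszczyk \cite{LW} would give the bound $C_0\sigma_p$. Theorem \ref{thmmain} gives $C_\alpha\sigma_p$ whenever $q^{-1/\alpha}\sigma_q$ is non decreasing on $[2,p]$. We do not prove that conjecture in general. Our bound on $C_\alpha$ blows up as $\alpha\to2$, and we neither use nor recover \cite{OAI}.

Earlier estimates in this range concern special measures \cite{Huet,LW}, involve the dimension \cite{LV}, or deal with norms. For instance, Gu\'edon and Milman \cite{GM} studied the Euclidean norm under assumption (1), and Zhang \cite{Zha} recently compared weak and strong moments of arbitrary norms.
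\smallskip

To prove Theorem \ref{thmmain} we regularize $\mu_0$ into a measure $\mu=e^{-V}dx$, and look at a measure $\nu$ maximizing a transport cost minus the entropy. Composition with the random flow of the Langevin diffusion shrinks gradients, at the price $|m|^2$, where $m=\nu(\nabla V)$. So a non trivial maximizer must have $m\neq0$. This is a non linear form of Klartag's observation \cite{Kla09} that the gradient of a first eigenfunction has non zero mean. We then rule out the possible sizes of $m$.

In Sections \ref{secgauss} and \ref{secflow} the weak moments are used to show that $m$ is polynomially small in $p$. The main difficulty is to exclude arbitrarily small values. For this we add Gaussian variables with many different variances. In Section \ref{secvar} we show that the derivatives of the maximizer in these variables are values of a resolvent. In Section \ref{secend} a contour integral combines this fact with the spectral gap of $\mu$. Section \ref{secapp} derives the two theorems.

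Besides \eqref{KLS}, we borrow Eldan's stochastic localization \cite{Eld} in the form given in \cite{KP}, F\"ollmer's drift (see \cite{Leh}), Fathi's Stein kernels \cite{Fat}, and Appell polynomials as used in \cite{SZ,BK}. Replacing a gradient constraint by a high power goes back, in optimal transport, to Evans and Gangbo \cite{EG}.
\medskip

\textbf{Additional notations.}
\smallskip

For a non negative matrix $M$ we set $|u|_M^2=Mu\cdot u$. Relative entropy is denoted by $\cH(\cdot|\cdot)$ and the quadratic Wasserstein distance by $W_2$. Constants $C_0$ are universal and constants $C$ depend only on $\alpha$. Both may change from line to line. We shall use Borell's inequality
\begin{equation}\label{borell}
\sigma_r\le C_0\,(r/q)\,\sigma_q\qquad(r\ge q\ge2).
\end{equation}
We refer to \cite{BGL,Vil} for standard facts on diffusions and optimal transport.

\section{The Gaussian regularization.}\label{secgauss}

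Fix $\alpha$ and put $\bar\alpha=1/\alpha-1/2>0$. The proof uses two numerical constants $\vartheta>0$ and $c_0\ge2$, chosen in Section \ref{secend}. It also uses four parameters $K,T,1/\eta,p_0$, each large in terms of $\alpha$ and of the preceding ones. Let
$$p\ge p_0,\qquad k=p^{c_0},\qquad \ell=2\sqrt{Tp}.$$
Until the end of Section \ref{secend} we assume that $\mu_0$ is uniformly log-concave, with an arbitrarily small modulus, and that
\begin{equation}\label{hyp}
\sigma_q\le\eta\sqrt q\,(q/p)^{\bar\alpha}\qquad(2\le q\le p).
\end{equation}
Let $Y_s$ be the sum of $X$ and an independent Brownian motion at time $s$, and let $\mu=e^{-V}dx$ be the law of $Y_1$. In any Euclidean space, let $\cT$ be the optimal transport cost associated with $\min(|x-y|^2/4T,\,p)$. Our goal is the following inequality.

\begin{theorem}\label{thmT}
For every probability measure $\nu_0$ on $\R^n$, $\ \cT(\mu,\nu_0)\le\cH(\nu_0|\mu)+p/4$.
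\end{theorem}

Given $Y_s=y$, the law of $X$ is proportional to $e^{y\cdot x/s-|x|^2/2s}\mu_0(dx)$. Let $A_s(y)$ be its covariance and $\Lambda_{s,y}$ the log-Laplace transform of its centered version. Uniform log-concavity gives $0\le\nabla^2\Lambda_{s,y}\le sI$. We write $A=A_1$ and $H=\nabla^2V=I-A$. Thus $0\le H\le I$, and $H$ is bounded below by some positive constant. By \eqref{KLS}, $C_P(Y_s)\le C_0\sigma_2^2+s$, so that $C_P(\mu)\le2$.

The function
$$\beta_s(y,u)=\tfrac12|u|^2-\tfrac1s\Lambda_{s,y}(u)$$
is non negative and convex in $u$, vanishes at $0$, and has Hessian at most $I$. Hence $\sqrt{\beta_s}$ is $1$-Lipschitz in $u$. Also
$$\beta_1(y,u)=V(y+u)-V(y)-u\cdot\nabla V(y)\le u\cdot(\nabla V(y+u)-\nabla V(y)).$$

\begin{lemma}\label{lemmono}
For $0<t\le1$, $\ \E[\beta_t(Y_t,u)|Y_1]\le\beta_1(Y_1,u)$ and $\E[A_t(Y_t)|Y_1]\ge tA(Y_1)$.
\end{lemma}
\begin{proof}
In the time $r=1/s$, the conditional laws form a stochastic localization process \cite{KP}: conditional expectations satisfy $d\E_r\phi=\mathrm{Cov}_r(\phi,X)\cdot dB_r$ for a Brownian motion $B$. By It\^o's formula, $\Lambda=\Lambda_{1/r,Y_{1/r}}(u)$ has drift $-\frac12|\nabla_u\Lambda|^2\ge-\Lambda/r$. So $r\Lambda$ is a submartingale, which is the first claim. Letting $u\to0$ gives the second.
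\end{proof}

The next lemma is the only place where moments of order larger than $2$ are used.

\begin{lemma}\label{lemstatic}
Let $(Y,D)$ be random vectors with $Y\sim\mu$ and $|D|\le\ell$. Put $\kappa=\E[D\cdot(\nabla V(Y+D)-\nabla V(Y))]$. Then
$$|\E D|\le102\,(\sqrt\kappa+1/k).$$
\end{lemma}
\begin{proof}
Put $\lambda=\sqrt\kappa+1/k$. We may assume $\lambda<\ell$. Let $j_*=\lceil\log_2(\ell/\lambda)\rceil$ and $t=10^{-4}/j_*$. We first check that
\begin{equation}\label{nonflat}
C_P(Y_t)\le2t,\qquad\PP\big(\beta_t(Y_t,u)\le\lambda^2/4\big)\le10^{-2}\quad\text{whenever }|u|=\lambda .
\end{equation}
Let $q=\max(2,\lambda^2)$ and $\sigma_*^2=\max_{2\le r\le q}\sigma_r^2/r$. By \eqref{hyp} and \eqref{borell}, $\sigma_*^2\le C_0T\eta^2(q/p)^{2\bar\alpha}$. Since $\lambda\ge p^{-c_0}$, we can make $j_*\sigma_*^2$ as small as we wish by the choice of $\eta$. This gives the first bound. Next expand $\E e^{u\cdot X}$, using $\sigma_r\le\sigma_*\sqrt r$ for $r\le q$ and $\sigma_r\le C_0\sigma_*r/\sqrt q$ for $r>q$. With Jensen's inequality we get
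$$\E\Lambda_{t,Y_t}(u)\le\ln\E e^{u\cdot X}\le C_0\sigma_*^2\lambda^2 .$$
The second bound follows from Markov's inequality.

We now construct times $1=s_0>\dots>s_{j_*}\ge1/2$ and bounded random vectors $D_j$, each a function of $Y_{s_j}$. Identify $Y$ with $Y_1$ and take $D_0=\E[D|Y_1]$. Set
$$\kappa_j=\E\beta_t(Y_t,D_j),\qquad n_j=\E(|D_j|-\lambda)_+^2 .$$
Convexity and Lemma \ref{lemmono} give $\kappa_0\le\kappa$.

Suppose $D_j$ is defined. For $s<s_j$ let $\bar D=\E[D_j|Y_s]$ and $U=(1-\lambda/|\bar D|)_+\bar D$, both regarded as functions of $Y_s$. The map $d\mapsto(1-\lambda/|d|)_+d$ is the gradient of $\frac12(|d|-\lambda)_+^2$, whose Hessian lies between $0$ and $I$. It\^o's formula for the martingale $\bar D$, applied after mollifying this function, gives
$$\int_{s_j-1/(2j_*)}^{s_j}\E\|\nabla U\|_{HS}^2\,ds\le n_j .$$
Fix $s=s_{j+1}$ in this interval with $\E\|\nabla U\|^2_{HS}\le2j_*n_j$. The vector $z=\E[U|Y_s-Y_t]$ is independent of $Y_t$. By Jensen's inequality and \eqref{nonflat},
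\begin{equation}\label{Uz}
\E|z|^2\le n_j,\qquad\E|U-z|^2\le4\cdot10^{-4}\,n_j .
\end{equation}
Put $D_{j+1}=\bar D$ where $\E[\beta_t(Y_t,\bar D)|Y_s]<\lambda|\bar D|/100$, and $D_{j+1}=0$ elsewhere. Since $\bar D=\E[D_j|Y_t,Y_s]$, we have $\E\beta_t(Y_t,\bar D)\le\kappa_j$. Therefore
\begin{equation}\label{kill}
|\E D_j-\E D_{j+1}|\le100\,(\kappa_j-\kappa_{j+1})/\lambda .
\end{equation}
Let $\mathcal E$ be the event that $U\neq0$ and $\beta_t(Y_t,\lambda U/|U|)\le\lambda^2/50$. Where $|D_{j+1}|>\lambda$, Markov's inequality and convexity give $\PP(\mathcal E|Y_s)\ge1/2$. Thus $n_{j+1}\le2\E|U|^2\mathbf 1_{\mathcal E}$. On $\mathcal E$, either $|U|\le10|U-z|$, or else $|U|\le2|z|$ and the unit vectors $U/|U|$ and $z/|z|$ are within $1/5$ of each other. In the second case $\beta_t(Y_t,\lambda z/|z|)\le\lambda^2/4$. By \eqref{nonflat}, \eqref{Uz} and independence,
$$n_{j+1}\le200\,\E|U-z|^2+8\cdot10^{-2}\,\E|z|^2\le n_j/4 .$$
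Hence $\E|D_{j_*}|\le\lambda+2^{-j_*}\ell\le2\lambda$. Summing \eqref{kill} gives $|\E D|\le2\lambda+100\kappa/\lambda\le102\lambda$.
\end{proof}

We also need two facts about the directions in which $H$ is small.

\begin{lemma}\label{lemthird}
For $0<\lambda\le1$ put $\mathfrak c_\lambda=C_0\sqrt{\ln(e/\lambda)}$. At every point,
$$|\nabla^3V(u,u',u'')|\le\mathfrak c_\lambda\,|u|_{H+\lambda I}\,|u'|_{H+\lambda I}\,|u''| .$$
\end{lemma}
\begin{proof}
By polarization we may take $u=u'$ and $|u|=|u''|=1$. The tensor $-\nabla^3V(y)$ is the third moment of a centered $1$-uniformly log-concave vector $U$ with covariance $A(y)$. By approximation we may assume that its law is regular. By Fathi \cite[Theorem 2.3 and Corollary 2.4]{Fat}, there is a symmetric matrix field $0\le\mathsf S\le I$ with $\E[U\phi(U)]=\E[\mathsf S\nabla\phi(U)]$ for test functions $\phi$. Applying this in two ways gives
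$$\E(U\cdot u)^2(U\cdot u'')=2\E(\mathsf Su\cdot u'')(U\cdot u)=\E(\mathsf Su\cdot u'')(U\cdot u)+\E(\mathsf Su\cdot u)(U\cdot u'').$$
So the third moment equals $-2\E[h\,U\cdot u'']$, where $h=1-\mathsf Su\cdot u\in[0,1]$ has mean $|u|_H^2$. Since $U\cdot u''$ is subgaussian, it remains to split the expectation according to whether $|U\cdot u''|$ exceeds $C_0\sqrt{\ln(e/\lambda)}$.
\end{proof}

\begin{lemma}\label{lempower}
All derivatives of $H$ are bounded. For every unit vector $e$, $\mu(|A^Ke|^2)\le C_K\,\sigma_2^{K/2}$, where $C_K$ depends only on the integer $K$.
\end{lemma}
\begin{proof}
Let $U$ be as in the previous proof, and let $\mathcal A_j=\nabla_u^j e^{u\cdot U-\Lambda_{1,y}(u)}|_{u=0}$ be its Appell polynomials. They are centered for $j\ge1$. Applying the Poincar\'e inequality of $U$ $j$ times gives $\|\mathcal A_j\cdot\mathsf T\|_2\le j!\,\|\mathsf T\|_{HS}$ for symmetric tensors $\mathsf T$. Since $(\nabla^jA)u=\E[(U\cdot u)\mathcal A_{j+1}]$, we obtain $\|(\nabla^jA)u\|_{HS}\le(j+1)!\,|u|$.

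Let $\|\cdot\|_{(j)}$ be the Sobolev norm of order $j$ over $L^2(\mu)$, built with Hilbert--Schmidt norms. We consider vector fields $\zeta$ that are bounded together with all their derivatives. By the bound above, $\|A\zeta\|_{(j)}\le C_j\|\zeta\|_{(j)}$. Bochner's identity and $H\le I$ give
$$\|\nabla^j\zeta\|_{(0)}^2\le\|\nabla^{j-1}\zeta\|_{(0)}\big(\|\nabla^{j+1}\zeta\|_{(0)}+\|\nabla^j\zeta\|_{(0)}\big),$$
and hence $\|\zeta\|_{(j)}^2\le C_j\|\zeta\|_{(0)}\|\zeta\|_{(2j)}$.

Take $t=\sigma_2$, so that $C_P(Y_t)\le2t$, and let $z=\E[\zeta(Y_1)|Y_1-Y_t]$. We have $\E A_t(Y_t)\le\sigma_2^2I$ and $A_t\le tI$. By Lemma \ref{lemmono},
$$\|A\zeta\|_{(0)}^2\le\frac1t\,\E|\zeta(Y_1)|^2_{A_t(Y_t)}\le\frac{2\sigma_2^2}t\,\E|z|^2+2\E|\zeta(Y_1)-z|^2\le4\sigma_2\|\zeta\|_{(1)}^2 .$$
Together these estimates give $\|A\zeta\|_{(j)}\le C_j\sigma_2^{1/4}\|\zeta\|_{(2j)}$ for $j\ge1$. Iterate $K$ times.
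\end{proof}

\section{Transport along the Langevin flow.}\label{secflow}

Let $L=\Delta-\nabla V\cdot\nabla$ and $P_s=e^{sL}$. Let $\Phi_s$ be the stochastic flow of $dx=-\nabla V(x)ds+\sqrt2\,dB$. Its Jacobian $J_s(x)$ solves $\dot J_s=-H(\Phi_s)J_s$, so it is a contraction. The matrices
$$R_s=I-\E J_s^{\top}J_s=2\int_0^s\E\,J_r^\top H(\Phi_r)J_r\,dr$$
increase with $s$.

\begin{lemma}\label{lemflow}
For $0<\lambda\le1$,
\begin{align}
\E|\nabla^2\Phi_s(u,u')|&\le\mathfrak c_\lambda(1+s)\,|u|_{R_s+\lambda I}\,|u'|_{R_s+\lambda I},\label{flow1}\\
|J_su'\cdot\nabla^2\Phi_s(u,u')|&\le\mathfrak c_\lambda\,|u|\,\big(|u'|^2-|J_su'|^2+\lambda s|u'|^2\big).\label{flow2}
\end{align}
\end{lemma}
\begin{proof}
With $J_{r,s}=J_sJ_r^{-1}$, variation of constants gives
$$u''\cdot\nabla^2\Phi_s(u,u')=-\int_0^s\nabla^3V(\Phi_r)(J_ru,J_ru',J_{r,s}^\top u'')\,dr .$$
Lemma \ref{lemthird} and Cauchy--Schwarz yield \eqref{flow1}. For \eqref{flow2}, take $u''=J_su'$ and place the weighted norms on the last two arguments. Then use
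$$2\int_0^s|J_{r,s}^\top u''|^2_{H(\Phi_r)}dr=|J_su'|^2-|J_s^\top J_su'|^2\le|u'|^2-|J_su'|^2=2\int_0^s|J_ru'|_{H(\Phi_r)}^2dr .\qedhere$$
\end{proof}

We now introduce the auxiliary variables $w\in\R^N$, where $N$ will tend to infinity. Let $\rho_1=1$ and $\rho_2=2$. Continue the sequence $(\rho_j)$ by listing, successively for $r=2,4,8,\dots$, the numbers $1/T+i/r$ with $0\le i\le r^2$. Thus $1/T\le\rho_j\le C_0\sqrt j$. Put $h_j=T^{1/4}\sqrt p/j$. Let $\gamma$ be the centered Gaussian product measure on $\R^N$ with variances $1/\rho_j$, and let $\gamma^*$ be its translate by $h=(h_j)_{j\le N}$. On $\R^{n+N}$ set
$$\pi=\mu\otimes\gamma,\qquad\pi^*=\mu\otimes\gamma^*,\qquad\cF(\nu)=\cT(\pi,\nu)-\cH(\nu|\pi^*),\qquad\cF^*=\sup_\nu\cF(\nu).$$
Note that
\begin{equation}\label{chi2}
\pi\big((d\pi^*/d\pi)^2\big)=\exp\Big(\sum_j\rho_jh_j^2\Big)\le e^{Cp}.
\end{equation}
The flow $\Phi_s$ acts only on the variable $x\in\R^n$.

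\begin{proposition}\label{proplarge}
Let $\nu=g\pi^*$ be a probability measure with $e^{-2p}\le g\le e^{2p}$, and let $m=\nu(\nabla V)$. As $s\to0$,
\begin{equation}\label{logZ}
\E\ln\pi^*(g\circ\Phi_s)=-s|m|^2+o(s).
\end{equation}
If moreover $\cF(\nu)\ge\cF^*-d$ with $1/k\le d\le1$, then $|m|\le C_0(pd)^{1/4}$.
\end{proposition}
\begin{proof}
We index time backwards. Let $B$ be a Brownian motion with filtration $(\mathfrak F_s)$. For $r\le s$ let $\Psi_{s,r}(x)=x_r$ solve
$$x_r=x-\int_r^s\nabla V(x_{r'})\,dr'+\sqrt2\,(B_s-B_r).$$
Then $\Psi_{s,0}$ has the law of $\Phi_s$. Put
$$Z_s=\pi^*(g\circ\Psi_{s,0}),\qquad\nu_s=Z_s^{-1}(g\circ\Psi_{s,0})\,\pi^*,\qquad m_s=\nu_s(\nabla V).$$
For smooth $g$, the Malliavin derivative of $Z_s$ at time $r$ is $\sqrt2\,\pi^*(\nabla_x(g\circ\Psi_{r,0})\circ\Psi_{s,r})$. By invariance of $\mu$ and integration by parts, its conditional expectation given $\mathfrak F_r$ is $\sqrt2Z_rm_r$. The Clark--Ocone formula gives
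$$dZ_s=\sqrt2\,Z_s\,m_s\cdot dB_s .$$
This extends to all our $g$ by approximation in $L^2$. The process $m_s$ is bounded and continuous in probability, so \eqref{logZ} follows.

Under $\Q=Z_1\PP$, the process $\tilde B_s=B_s-\sqrt2\int_0^sm_rdr$ is a Brownian motion on $[0,1]$. By the chain rule for entropy,
\begin{equation}\label{chain}
\cH(\nu|\pi^*)-\E_\Q\cH(\nu_1|\pi^*)=\E_\Q\ln Z_1=\E_\Q\int_0^1|m_s|^2ds=:\mathcal I .
\end{equation}
Given $\mathfrak F_1$, draw an optimal coupling $(\mathbf x_1,\mathbf y_1)$ of $\pi$ and $\nu_1$. Run $\mathbf y_s$ down to time $0$ with the noise $B$, and $\mathbf x_s$ with the noise $\tilde B$. By the definitions of $\Q$ and $\nu_1$, $\mathbf y_0$ has law $\nu$. For each $s$, $\mathbf x_s$ has law $\pi$ and is independent of $\mathfrak F_s$.

Let $x_s$ be the $\R^n$ component of $\mathbf x_s$. Let $D_s$ be the $\R^n$ component of $\mathbf y_s-\mathbf x_s$ when $|\mathbf y_s-\mathbf x_s|<\ell$, and $0$ otherwise. Differentiating the cost along the paths gives
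$$\cT(\pi,\nu)-\E_\Q\cT(\pi,\nu_1)\le\frac1{2T}\,\E_\Q\int_0^1D_s\cdot\big(2m_s-\nabla V(x_s+D_s)+\nabla V(x_s)\big)ds .$$
Apply Lemma \ref{lemstatic} conditionally on $\mathfrak F_s$. For some $\kappa\ge0$, the conditional mean of the integrand is at most
$$204\,|m_s|(\sqrt\kappa+1/k)-\kappa\le C_0(|m_s|^2+1/k).$$
For large $T$, this and \eqref{chain} give $\cF(\nu)\le\cF^*-\mathcal I/2+1/k$. Hence $\mathcal I\le4d$.

By reversibility $\E_\Q m_s=\nu(P_s\nabla V)$. So there is $s\le\sqrt{d/p}$ with $|\nu(P_s\nabla V)|^2\le4\sqrt{pd}$. The $x$-marginal $\nu'$ of $\nu$ satisfies $W_2^2(\nu'P_s,\nu')\le s\cH(\nu'|\mu)\le2ps$, because the squared speed of the heat flow is its entropy dissipation. Since $\nabla V$ is $1$-Lipschitz, the bound on $|m|$ follows.
\end{proof}

\section{A relaxed extremal problem.}\label{secvar}

\subsection{The problem.}
We relax the Hamilton--Jacobi form of Kantorovich duality. For a Sobolev function $f:\R^{n+N}\times[0,1]\to[0,2p]$ of the variables $(x,w,t)$, write $f_t=f(\cdot,t)$ and
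$$a_s=\frac1p\Big(|\partial_tf|+T|J_s(x)\nabla_xf|^2+T|\nabla_wf|^2\Big),\qquad a=a_0 .$$
Below, $\nabla f=(\nabla_xf,\nabla_wf)$, and $\iint$ denotes integration against $\pi\otimes dt$. Call $f$ admissible if $\iint a^k<\infty$, and set
$$\cP_s(f)=\E\iint a_s^k\,e^{tf},\qquad\cW(f)=\frac1T\int_0^\infty\big(\cP_0(f)-\cP_s(f)\big)e^{-s/T}ds .$$
The weight $e^{tf}$ will be needed in Lemma \ref{lemres}. Reversing a stationary path transposes its Jacobian. Hence $\cP_s(f)=\E\cP_0(f\circ\Phi_s)$, and more generally
\begin{equation}\label{semigroup}
\E\cP_r(f\circ\Phi_s)=\cP_{r+s}(f).
\end{equation}
Over admissible $f$ and $0\le\delta\le1/2$ we maximize
$$\cG(f,\delta)=\ln\pi^*(e^{f_1})-\pi(f_0)-p-\cP_0(f)+\delta\cW(f)-\delta^{145}.$$
The penalty $\cP_0-\delta\cW$ equals $\E\iint a_\tau^ke^{tf}$. Here $\tau$ is an independent time, equal to $0$ with probability $1-\delta$ and otherwise exponential with mean $T$.

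A maximizer exists. Indeed a maximizing sequence is bounded in $W^{1,k}$ on bounded cylinders. Along a subsequence it converges weakly and almost everywhere, and the traces $f_0,f_1$ converge almost everywhere. The penalty is convex in the derivatives of $f$, hence lower semicontinuous.

From now on $(f,\delta)$ is a maximizer and $\cW=\cW(f)$. Define
$$\nu=\frac{e^{f_1}\pi^*}{\pi^*(e^{f_1})},\qquad m=\nu(\nabla V),\qquad\omega_s=\frac kp\,a_s^{k-1}e^{tf},\qquad\omega=\E\omega_\tau ,$$
$$v=\omega^{-1}\E[\omega_\tau J_\tau^\top J_\tau\nabla_xf],\qquad\langle\phi,\phi'\rangle=2T\iint\omega\,\phi\,\phi',$$
with $v=0$ where $\omega=0$. Let $\|\cdot\|$ be the norm of this scalar product, applied to the length in the case of vector fields. We have $\omega_0/2\le\omega\le\omega_0$, $|v|\le|\nabla_xf|$ and $T|\nabla f|^2\le pa$. By convexity of $a\mapsto a^k$,
\begin{equation}\label{slack}
T\,\E\iint\omega_\tau\big(|\nabla_xf|^2-|J_\tau\nabla_xf|^2\big)\le\delta\cW .
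\end{equation}
Since $\E[\omega_\tau\mathbf 1_{\tau>0}]\le\delta\omega$, Cauchy--Schwarz and \eqref{slack} give the first of the bounds
\begin{equation}\label{vR}
\|v-\nabla_xf\|^2\le2\delta^2\cW,\qquad\big\||\nabla_xf|_{R_s}\big\|^2\le2ke^{s/T}\cW .
\end{equation}
The second follows from $a^k-a_s^k\ge a^{k-1}(a-a_s)$ and the monotonicity of $\cP_s$ in $s$.

\begin{lemma}\label{lemT}
For every bounded Lipschitz function $\Xi\ge0$ on $\R^{n+N}$,
$$\iint\omega a\,\Xi\le8\pi(\Xi)+16T\iint\omega\,|v\cdot\nabla_x\Xi+\nabla_wf\cdot\nabla_w\Xi| .$$
\end{lemma}
\begin{proof}
Differentiate $\cG$ along $f+r\,\Xi\,(2p-f)$ at $r=0^+$. The first two terms of $\cG$ have derivative at least $-2p\,\pi(\Xi)$. The penalty has derivative at most
$$-(k-2p)\,\E\iint a_\tau^ke^{tf}\,\Xi+4pT\iint\omega\,|v\cdot\nabla_x\Xi+\nabla_wf\cdot\nabla_w\Xi| .$$
Finally $(k-2p)\E a_\tau^ke^{tf}\ge p\,\omega a/4$.
\end{proof}

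Taking $\Xi=1$ gives $\iint\omega a\le8$, so $\cW\le\cP_0\le16p/k$. Optimality in $\delta$ then yields, for large $p$,
\begin{equation}\label{delta}
\cW=145\,\delta^{144},\qquad2\delta T\le1 .
\end{equation}
Also $\omega\le1$ on $\{a\le1/2\}$. Applying the lemma to truncations of $w_j^4$ and $|x|^4$, and using H\"older's inequality, we get
\begin{equation}\label{moments}
\iint\omega(1+a)\le25,\qquad\iint\omega a\,w_j^4\le Cp^2,\qquad\iint\omega a\,|x|^4<\infty .
\end{equation}

\begin{lemma}\label{lemnear}
We have $\cF(\nu)\ge\cF^*-Cp^2/k$.
\end{lemma}
\begin{proof}
Let $\varphi$ take values in $[0,p]$ and be $\sqrt{p/T}$-Lipschitz. Put $\varphi_t(\mathbf y)=\inf_{\mathbf x}\{\varphi(\mathbf x)+|\mathbf x-\mathbf y|^2/4Tt\}$. By Kantorovich duality and the variational formula for entropy, $\cF^*$ is at most the supremum of $\ln\pi^*(e^{\varphi_1})-\pi(\varphi)$ over such $\varphi$. The Hamilton--Jacobi equation $\partial_t\varphi_t+T|\nabla\varphi_t|^2=0$ shows that the function $(1-r)(\varphi_t+tp)$ has $a=1-r$. Testing it with $r=3p/k$ and $\delta=0$ gives $\cG(f,\delta)\ge\cF^*-Cp^2/k$. Since $\ln\pi^*(e^{f_1})=\nu(f_1)-\cH(\nu|\pi^*)$, it remains to prove
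\begin{equation}\label{softhard}
\nu(f_1)-\pi(f_0)\le p+\cT(\pi,\nu)+Cp^2/k .
\end{equation}

Take an optimal coupling of $\pi$ and $\nu$. On pairs at distance at least $\ell$, the cost is $p$ and $f_1(\mathbf y)-f_0(\mathbf x)\le2p$. By \eqref{chi2}, for a suitable $C$ the pairs with $\frac{d\nu}{d\pi}(\mathbf y)>e^{Cp}$ have mass at most $1/k$. Let $r$ be the mass of the remaining pairs, and couple their two marginals optimally for the quadratic cost. The displacement interpolants are at most $e^{Cp}\pi$, by log-concavity of $\pi$ \cite[Corollary 19.5]{Vil}. We may therefore integrate along the segments the inequality
$$\partial_tf+\nabla f\cdot D\le pa+|D|^2/4T,\qquad D=\mathbf y-\mathbf x .$$
As $\iint a^k\le1$, the term $pa$ contributes at most $p\,r^{1-1/k}e^{Cp/k}\le pr+Cp^2/k$. Adding the three parts proves \eqref{softhard}.
\end{proof}

\subsection{Optimality conditions.}

\begin{lemma}\label{lemsecond}
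We have $\frac12\big\||\nabla_xf|_H\big\|^2+\delta\cW/T\le|m|^2$.
\end{lemma}
\begin{proof}
Write $\E\cG(f\circ\Phi_s,\delta)\le\cG(f,\delta)$ and let $s\to0$. The first term of $\cG$ is given by \eqref{logZ}, and the mean of the second is constant. By \eqref{semigroup}, the mean penalty has derivative $-2T(1-\delta)\iint\omega_0|\nabla_xf|_H^2-\delta\cW/T$.
\end{proof}

Choose a unit vector $e\in\R^n$ with $e\cdot m=|m|$. Let $\psi_0(x)=e\cdot x$, and set
$$\psi_s=P_s\psi_0,\qquad G(s)=-\nu(L\psi_s),\qquad\Gamma_s=\nabla\psi_s\cdot\nabla_xf,\qquad\tilde\Gamma_s=\nabla L\psi_s\cdot v .$$
Then $G(0)=|m|$. The fields $\nabla\psi_s=\E J_s^\top e$ and $\nabla L\psi_s=-\E J_s^\top H(\Phi_s)e$ have length at most $1$. By Lemma \ref{lemsecond}, \eqref{vR} and \eqref{delta},
\begin{equation}\label{Gamma0}
\|v-\nabla_xf\|\le|m|,\qquad\|\tilde\Gamma_0\|\le3|m| .
\end{equation}
Finally put $\chi_j=\partial_{w_j}f/(\rho_jh_j)$.

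\begin{lemma}\label{lemrot}
For $s\ge0$ and $j\le N$,
$$G(s)=\langle\chi_j,\rho_j\Gamma_s+\tilde\Gamma_s\rangle+h_j^{-1}\iint w_j\,\cN_s,$$
where
$$\cN_s=2T\omega\,\nabla^2\psi_s(v,\nabla_xf)-2T\,\E\big[\omega_\tau\,J_\tau\nabla_xf\cdot\nabla^2\Phi_\tau(\nabla\psi_s,\nabla_xf)\big].$$
\end{lemma}
\begin{proof}
Let $\xi=(\xi^x,\xi^w)$ be a smooth compactly supported vector field whose flow preserves $\pi$. Compose $f$ with this flow, change variables in $\cG$, and differentiate at time $0$. With $\mathbf v=(v,\nabla_wf)$ we obtain
\begin{equation}\label{inner}
-\sum_i\rho_ih_i\,\nu(\xi^w_i)=2T\iint\Big(\omega\,\nabla f\cdot\partial_{\mathbf v}\xi-\E\big[\omega_\tau J_\tau\nabla_xf\cdot\nabla^2\Phi_\tau(\xi^x,\nabla_xf)\big]\Big).
\end{equation}
The last term comes from the dependence of $J_\tau$ on $x$. For smooth compactly supported $\psi(x)$ and $\phi(w)$, we may take
$$\xi=(\rho_jw_j\phi-\partial_{w_j}\phi)\,\nabla\psi+\phi\,L\psi\;\partial_{w_j}.$$
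Let $\phi\to1$ and $\psi\to\psi_s$ through the usual cutoffs. The fields $\xi$ and their derivatives are bounded uniformly by a multiple of $1+|x|+|w|$. By \eqref{moments} we may pass to the limit. Dividing by $\rho_jh_j$ gives the identity.
\end{proof}

\begin{lemma}\label{lemres}
On the span of $\chi_1,\dots,\chi_N$, equipped with $\langle\cdot,\cdot\rangle$, there are a vector $\mathbf d$ and a symmetric operator $\cB\ge-1/(2T)$ such that $\chi_j=(\cB+\rho_j)^{-1}\mathbf d$ for all $j$. Moreover $\|\chi_2\|\le\|\chi_1\|\le2T^{-1/8}$. The function $\chi(z)=(\cB+z)^{-1}\mathbf d$ satisfies $\|\chi(z)\|\le C|z|^{-1/2}$ on the sector
$$\mathcal S=\{z\in\mathbb C:|\arg(z-3/(4T))|\le3\pi/4\}.$$
\end{lemma}
\begin{proof}
Put $d_j=\nu(w_j)/h_j-1$. Formula \eqref{inner} also holds for the linear field $\rho_jw_j\partial_{w_i}-\rho_iw_i\partial_{w_j}$. It gives
\begin{equation}\label{loewner}
d_i-\rho_j\langle\chi_i,\chi_j\rangle=d_j-\rho_i\langle\chi_i,\chi_j\rangle .
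\end{equation}
Let $\chi=\sum b_j\chi_j$. Then $\chi=\partial_yf$, where $y\in\R^N$ has coordinates $b_j/(\rho_jh_j)$. If $\|\chi\|=0$, then $\partial_yf=0$ almost everywhere, since $\omega>0$ wherever $\nabla f\neq0$. In that case $f_1$ is invariant along $y$, and Gaussian integration by parts gives $\sum b_jd_j=0$. So the span contains a vector $\mathbf d$ with $\langle\mathbf d,\chi_j\rangle=d_j$ for all $j$. By \eqref{loewner}, the formula $\cB\chi_j=\mathbf d-\rho_j\chi_j$ consistently defines a symmetric operator.

To bound it below, put $y'=(\rho_jy_j)_j$. Let $\Theta_s$ be the $\gamma$-reversible flow with generator $\partial_y^2-(y'\cdot w)\partial_y$. It has the form $\Theta_sw=O_sw+\varsigma_sUy$, where $O_s=\exp(-s\,yy'^\top)$, $\varsigma_s^2\le2s$, and $U$ is a standard real Gaussian variable. Consider the competitor
$$f^s=t^{-1}\ln\E\,e^{tf\circ\Theta_s},$$
equal to $\E f\circ\Theta_s$ at $t=0$. Let $\tilde\E$ be expectation over $U$ with weight proportional to $e^{tf\circ\Theta_s}$. Then $\nabla f^s=\tilde\E\nabla(f\circ\Theta_s)$. Also $\partial_tf^s-\tilde\E(\partial_tf\circ\Theta_s)$ is $t^{-2}$ times the relative entropy of the weighted law of $U$. By the Gaussian log-Sobolev inequality, it lies between $0$ and $s\,\tilde\E(\chi^2\circ\Theta_s)$. Jensen's inequality and the invariance of $\gamma$ now bound the penalty of $f^s$ by
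$$\E\iint p^{-k}\Big(|\partial_tf|+s\chi^2+T|J_\tau\nabla_xf|^2+T|O_s^\top\nabla_wf|^2\Big)^ke^{tf}.$$
At $s=0$ this equals the penalty of $f$, and its derivative is $\|\chi\|^2/(2T)-\langle\chi,\sum\rho_jb_j\chi_j\rangle$. On the other hand $\pi(f_0^s)=\pi(f_0)$. Applying the generator to $d\pi^*/d\pi$, we see that $\ln\pi^*(e^{f_1^s})$ has derivative $-(\sum b_j)(\sum b_jd_j)$. Optimality of $f$ gives $\langle\chi,\cB\chi\rangle\ge-\|\chi\|^2/(2T)$.

Finally $\cH(\nu|\pi^*)\le2p$ implies $|\nu(w_1)-h_1|\le2\sqrt p$. Hence
$$\langle(\cB+1)^{-1}\mathbf d,\mathbf d\rangle=d_1\le2T^{-1/4}.$$
The norm bounds follow by diagonalizing $\cB$, since $(\lambda+1)|z|\le C|\lambda+z|^2$ for $\lambda\ge-1/(2T)$ and $z\in\mathcal S$.
\end{proof}

\section{Proof of the transport inequality.}\label{secend}

Given $0<\eps\le1/2$, we write $U\lesssim U'$ when
$$U\le C\,(p\,\eps^{-\vartheta})^c\,U',$$
where $c$ is a numerical constant independent of $\vartheta$, $c_0$ and the other parameters. We fix $\vartheta$ so that $c\vartheta\le10^{-3}$ for the finitely many $c$ that occur, and we require $T\ge1/\vartheta$. In particular $\mathfrak c_{\eps^2}\lesssim1$.

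\subsection{Two error estimates.}
In both estimates the point is that the exponent $3/2$ is larger than $1$.

\begin{lemma}\label{lemflat}
Let $0\le M\le2I$ be a $C^1$ matrix field on $\R^n$, and $\zeta$ a $C^1$ vector field with $|\zeta|\le1$. Assume that $\mu(|\zeta|^2)\le\eps^4$, that $\big\||\nabla_xf|_M\big\|+\|v-\nabla_xf\|\lesssim\eps$, and that for all $u,u'$,
$$|\partial_u\zeta\cdot u'|\lesssim|u|_M|u'|_M,\qquad|(\partial_uM)u'\cdot u'|\lesssim|u|_M|u'|_M|u'| .$$
Then $\|\zeta\cdot\nabla_xf\|\lesssim\eps$, and $|\langle\chi_j,\zeta\cdot\nabla_xf\rangle|\lesssim j\,\eps^{3/2}$ for $j\le N$.
\end{lemma}
\begin{proof}
Lemma \ref{lemT} with $\Xi=|\zeta|^2$ gives $\iint\omega a|\zeta|^2\lesssim\eps^4+\eps\|\zeta\|$. Since $k\ge p^2$ and $p$ is large, $\omega\le\eps^4$ on $\{a<\eps^\vartheta\}$. Thus $\|\zeta\|^2\lesssim\iint\omega a|\zeta|^2+\eps^4$. It follows that $\|\zeta\|+\|\sqrt a\,\zeta\|\lesssim\eps$, which proves the first claim.

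Now take
$$\Xi=|\zeta|_{(I+M/\eps)^{-1}}=\max\{\zeta\cdot u:\ |u|^2+|u|_M^2/\eps\le1\}\le|\zeta| .$$
With $u$ the maximizing vector, we have almost everywhere
$$|\partial_v\Xi|\le\Big|\partial_v\zeta\cdot u-\frac\Xi{2\eps}(\partial_vM)u\cdot u\Big|\lesssim|v|_M\big(\eps^{1/2}+\eps^{-1/2}|\zeta|\big).$$
Lemma \ref{lemT} and \eqref{moments} give $\iint\omega a\,\Xi\lesssim\eps^{3/2}$. Since $|\zeta\cdot\nabla_xf|\le\Xi\,(|\nabla_xf|+\eps^{-1/2}|\nabla_xf|_M)$, we get
$$\iint\omega\sqrt a\,|\zeta\cdot\nabla_xf|\lesssim\iint\omega a\,\Xi+\eps^{-1/2}\|\sqrt a\,\zeta\|\,\big\||\nabla_xf|_M\big\|\lesssim\eps^{3/2}.$$
Finally $|\chi_j|\le Cj\sqrt a$.
\end{proof}

\begin{lemma}\label{lemrem}
Let $0\le M\le2I$ be a matrix field with $\big\||\nabla_xf|_M\big\|+\|v-\nabla_xf\|\lesssim\eps$. Assume that $\delta\cW\lesssim\eps^2$ and $|\nabla^2\psi_s(u,u')|\lesssim|u|_M|u'|_M$ for all $u,u'$. Then for $j\le N$,
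\begin{equation}\label{approx}
\big|G(s)-\langle\chi_j,\rho_j\Gamma_s+\tilde\Gamma_s\rangle\big|\lesssim j\,\eps^{3/2}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{flow2} with $\lambda=\eps^2$, \eqref{slack} and the assumptions, $\iint|\cN_s|\lesssim\eps^2$ and $|\cN_s|\lesssim\omega a$. H\"older's inequality and \eqref{moments} give $\iint|w_j\cN_s|\lesssim\eps^{3/2}$. Apply Lemma \ref{lemrot}.
\end{proof}

\subsection{Intermediate values of $|m|$.}

\begin{proposition}\label{propmid}
There is a numerical constant $c_1\ge1$, independent of $c_0$, such that either $|m|\ge p^{-c_1}$ or $|m|^4\le C_K\sigma_2^{K/2}$.
\end{proposition}
\begin{proof}
Put $\eps=|m|$, and assume $\eps\le1/2$ and $\eps^4>C_K\sigma_2^{K/2}$. Take $M=H+\eps^2I$ and $\zeta=A^Ke$. We have
$$\partial_u\zeta\cdot u'=-\sum_{i<K}\nabla^3V(u,A^iu',A^{K-1-i}e),\qquad|A^iu'|_M\le|u'|_M .$$
By Lemmas \ref{lemthird}, \ref{lempower}, \ref{lemsecond} and \eqref{Gamma0}, the assumptions of Lemma \ref{lemflat} hold. Those of Lemma \ref{lemrem} hold for $s=0$, since $\psi_0$ is linear. As $(I-A^K)^2\le KH$, we have $\|\Gamma_0-\zeta\cdot\nabla_xf\|\le\sqrt{2K}\eps$. Then \eqref{approx} with $j=1$ gives
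$$\eps-\|\chi_1\|(\sqrt{2K}+3)\,\eps\lesssim\eps^{3/2}.$$
When $T$ is large in terms of $K$, the left side is at least $\eps/2$, by Lemma \ref{lemres}. Thus $1\lesssim\eps^{1/2}$, which gives $\eps\ge p^{-c_1}$ for $p\ge p_0$.
\end{proof}

\subsection{Very small values of $|m|$.}

\begin{lemma}\label{lemcomplex}
Let $N\ge C_0/\eps$. Let $F$ be holomorphic near $\mathcal S$, with $|F(z)|\le|z|^{1/2}$ on $\mathcal S$ and $|F(\rho_j)|\le j\eps^{1/2}$ for $j\le N$. Then $|F(z)|\le C\eps^{1/72}|z|^{3/4}$ on the line $\operatorname{Re}z=1/T$.
\end{lemma}
\begin{proof}
Let $r=\eps^{-1/6}$. Each point of $[1/T,r]$ lies within $1/r$ of some $\rho_j$ with $j\le C_0r^2$. By Cauchy's estimate $|F'|\le C$ on $[1/T,\infty)$. So $|F|\le C\eps^{1/6}$ on $[1/T,r]$. The function $z^{-3/4}F(z)$ is therefore bounded by $C\eps^{1/24}$ on $[1/T,\infty)$, and by $C$ on $\mathcal S$. Apply the three lines theorem in the variable $\ln(z-1/T)$, between the arguments $0$ and $\pm3\pi/4$.
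\end{proof}

\begin{proposition}\label{propsmall}
There is a numerical constant $c_2$ such that, if $N$ is large and $\cW\ge1/N$, then $|m|\ge k^{-c_2}$.
\end{proposition}
\begin{proof}
Put $\eps=\sqrt{k\cW}$. By Lemma \ref{lemsecond} and \eqref{delta},
\begin{equation}\label{lowerm}
\eps^{1+1/144}\le Ck|m| .
\end{equation}
We may thus assume $\eps\le1/2$. It suffices to prove
\begin{equation}\label{upperm}
|m|\lesssim\eps^{1+1/72}.
\end{equation}
Indeed, the two inequalities bound $\eps$, and then $|m|$, below by a fixed negative power of $k$.

Take $S=4\ln(1/\eps)$, $M=R_S+\eps^2I$ and $\zeta=\nabla\psi_S$. Then $S\lesssim1$ and $e^{S/T}\lesssim1$. Since $C_P(\mu)\le2$, we have $\mu(|\zeta|^2)\le e^{-S}=\eps^4$. By \eqref{vR} and \eqref{delta},
$$\big\||\nabla_xf|_M\big\|\lesssim\eps,\qquad\|\partial_s\Gamma_s-\tilde\Gamma_s\|\le\|v-\nabla_xf\|\le2\eps^{1+1/72}.$$
Moreover $\nabla^2\psi_s=\E\,e\cdot\nabla^2\Phi_s$ and $(\partial_uM)u'\cdot u'=-2\E\,J_Su'\cdot\nabla^2\Phi_S(u,u')$. By \eqref{flow1}, Lemma \ref{lemflat} applies, and Lemma \ref{lemrem} applies for all $s\le S$.

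Let $E_s=\eps+\|\partial_s\Gamma_s\|$. The formula for $\nabla L\psi_s$ gives $\int_0^S|\partial_s\Gamma_s|^2ds\le|\nabla_xf|_{R_S}^2$ pointwise. Hence $\int_0^SE_s\,ds\lesssim\eps$. As $\|\Gamma_S\|\lesssim\eps$, also $\|\Gamma_s\|\lesssim\eps$ for $s\le S$. Then \eqref{approx} with $j=1$ gives $|G(s)|\lesssim E_s$.

Extend $\langle\cdot,\cdot\rangle$ bilinearly, and define
$$\phi(s,z)=\langle\chi(z),\Gamma_s\rangle,\qquad\Delta(s,z)=\langle\chi(z),z\Gamma_s+\tilde\Gamma_s\rangle-G(s).$$
By Lemmas \ref{lemres}, \ref{lemflat} and \ref{lemrem}, both $\phi(S,z)/\eps$ and $\Delta(s,z)/E_s$ have modulus $\lesssim|z|^{1/2}$ on $\mathcal S$, and $\lesssim j\eps^{1/2}$ at $z=\rho_j$. Since $\eps\ge N^{-1/2}$, Lemma \ref{lemcomplex} applies. On the line $\operatorname{Re}z=1/T$ it yields
$$|\phi(S,z)|\lesssim\eps^{1+1/72}|z|^{3/4},\qquad|\partial_s\phi(s,z)+z\phi(s,z)-G(s)|\lesssim E_s\,\eps^{1/72}|z|^{3/4}.$$
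Integrating $\partial_s(e^{zs}\phi)$ over $[0,S]$, we get on this line
$$\Big|\phi(0,z)+\int_0^Se^{zs}G(s)\,ds\Big|\lesssim\eps^{1+1/72}|z|^{3/4}.$$
Integrate the expression inside the modulus against $dz/((z-1)(z-2))$. The term containing $G$ gives $0$, as one sees by closing the contour to the left. The function $\phi(0,\cdot)$ is holomorphic and bounded to the right of the line, so it contributes its two residues. Therefore
$$|\phi(0,1)-\phi(0,2)|\lesssim\eps^{1+1/72}.$$
On the other hand, \eqref{approx}, \eqref{Gamma0} and Lemma \ref{lemres} give, for $j=1,2$,
$$\big||m|-j\phi(0,j)\big|-6T^{-1/8}|m|\lesssim\eps^{3/2}.$$
For large $T$, the last two displays imply \eqref{upperm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmT}]
Choose $c_0=4c_1+4$, and then an integer $K$ with $\bar\alpha K/8>c_0c_2$. By Lemma \ref{lemnear} and Proposition \ref{proplarge},
$$|m|\le C(p^3/k)^{1/4}<p^{-c_1}.$$
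Proposition \ref{propmid} and \eqref{hyp} then give $|m|\le Cp^{-\bar\alpha K/8}<k^{-c_2}$. By Proposition \ref{propsmall}, $\cW<1/N$ for all large $N$.

Let $N\to\infty$ with everything else fixed. As $H$ is bounded below by a positive constant, so is $R_1$. Then \eqref{vR} gives $\|\nabla_xf\|\to0$, and hence $\iint|\nabla_xf|^{2k}\to0$. Let $\bar f$ be the $\mu$-average of $f$ in $x$. The Poincar\'e inequality gives $\iint(f-\bar f)^2\to0$. Since $\iint|\partial_tf|^2$ stays bounded, also $f_1-\bar f_1\to0$ in $L^2(\pi)$. By \eqref{chi2}, the total variation distance from $\nu$ to $\mu\otimes\nu^w$ tends to $0$, where $\nu^w$ is the $w$-marginal of $\nu$.

The cost is bounded, and Talagrand's inequality gives $W_2^2(\gamma^*,\nu^w)\le2T\cH(\nu|\pi^*)$. Thus
$$\cT(\pi,\nu)\le\frac{W_2^2(\gamma,\nu^w)}{4T}+o(1)\le\frac{|h|^2}{2T}+\cH(\nu|\pi^*)+o(1).$$
Since $|h|^2\le2\sqrt Tp$, Lemma \ref{lemnear} gives
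$$\cT(\mu,\nu_0)-\cH(\nu_0|\mu)\le\cF(\nu_0\otimes\gamma^*)\le\cF^*\le\frac p{\sqrt T}+\frac{Cp^2}k+o(1).$$
The limit of the right side is at most $p/4$.
\end{proof}

\section{Proofs of the main theorems and some applications.}\label{secapp}

\begin{proof}[Proof of Theorem \ref{thmmain}]
We may assume $\mu_0$ uniformly log-concave: multiply it by $e^{-r|x|^2}$, normalize, recenter, and let $r\to0$ at the end. Write $\Sigma_p=\max_{2\le q\le p}(p/q)^{1/\alpha}\sigma_q$.

First let $p\ge p_0$, and scale $X$ so that $\Sigma_p=\eta\sqrt p$. Then \eqref{hyp} holds. Let $E$ have $\mu(E)\ge1/2$, and let $E'$ be the set of points at distance at least $\ell$ from $E$. Theorem \ref{thmT}, applied to $\mu$ conditioned on $E'$, gives $p/2\le\ln(1/\mu(E'))+p/4$. So $\mu(E')\le e^{-p/4}$.

The conditional laws of $X$ given $Y_1$ are $1$-uniformly log-concave. Hence $\tilde F(y)=\E[F(X)|Y_1=y]$, whose gradient is the conditional covariance of $F(X)$ and $X$, is $1$-Lipschitz. For the same reason $\PP(|F(X)-\tilde F(Y_1)|\ge\sqrt p)\le2e^{-p/2}$. Let $M_F$ be a median of $F(X)$. Undoing the scaling, we have shown that
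$$\PP\big(|F(X)-M_F|\ge C\Sigma_p\big)\le4e^{-p/4}\qquad(p\ge p_0).$$
Now let $p\ge2$ and $r\ge\max(p,p_0)$. By \eqref{borell}, $\Sigma_r\le C_0(r/p)\Sigma_p$. So $|F(X)-M_F|$ exceeds $C(r/p)\Sigma_p$ with probability at most $4e^{-r/4}$. Integrating this tail gives $\|F(X)-M_F\|_p\le C\Sigma_p$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmequiv}]
In each implication we normalize $M=1$. Under (1), Theorem \ref{thmmain} gives $\|F(X)-\E F(X)\|_p\le Cp^{1/\alpha}$ for all $p\ge2$, which yields (2). Linear functions give the converse.

The other implications are known. E.~Milman \cite[Theorem 1.1]{Mil} proved that for log-concave measures, concentration with rate $e^{-\kappa(r)}$ implies
$$I_{\mu_0}(v)\ge\min\Big(c\,\frac{v\ln(1/v)}{\kappa^{-1}(\ln(1/v))},\,c_\kappa\Big)\qquad(0<v\le1/2),$$
with $c$ universal and $c_\kappa>0$ depending only on the increasing function $\kappa$. Thus (2) implies (3). By the coarea formula, (3) implies that a set of measure $v\le1/2$ has capacity at least
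$$\Big(\int_v^{1/2}I_{\mu_0}^{-2}\Big)^{-1}\ge C^{-1}\,v\ln^{2-2/\alpha}(1+1/v).$$
This is the measure--capacity criterion for (4), see \cite{BR,BCR}. Finally (4) implies (2) by \cite{LO}.
\end{proof}

\begin{example}\textbf{Radial measures.}
If $X$ is radial, $|X|$ is independent of $X/|X|$, and $\sigma_q$ is comparable to $\sqrt{q/(n+q)}\,\big\||X|\big\|_q$. The best constants in Theorem \ref{thmequiv} are then comparable to
$$\sup_{q\ge2}\;\frac{q^{1/2-1/\alpha}}{\sqrt{n+q}}\;\big\||X|\big\|_q .$$
Like the bounds in \cite{CGW,Huet}, this involves only the law of the radius. \hfill$\diamondsuit$
\end{example}

\begin{example}\textbf{Thin shells.}
Let $X$ be isotropic and satisfy (1). By \eqref{KLS}, $\big|\E|X|-\sqrt n\big|\le C_0$. Hence, with $c>0$ depending only on $\alpha$ and $M$,
$$\PP\big(\big||X|-\sqrt n\big|\ge r\sqrt n\big)\le2\exp(-c\,n^{\alpha/2}r^\alpha)\qquad(r>0).$$
The estimate of Gu\'edon and Milman \cite{GM} has $\min(r^{2+\alpha},r)$ in place of $r^\alpha$. \hfill$\diamondsuit$
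\end{example}

\end{document}
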